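\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\MM}{\mathsf M}

\title{Sharp lifespan estimates and critical nonlinearities\\ for the strongly damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds for the lifespan $T_\e$ of small solutions of $u_{tt}-\Delta u-\Delta u_t=|u|^p$. Below the critical exponent, in every dimension $n\ge2$ (with $p>2$ if $n=2$ and radial data if $n\ge4$), the lifespan is given by infinitely many different power laws, with logarithmic corrections at the transitions. At the critical exponents $p=10/3$ and $p=7/3$ of dimensions two and three, $\log T_\e\approx\e^{-(p-1)\log p/\log(p/2)}$, a transcendental power. For the critical nonlinearities $|u|^p\mu(|u|)$ in these two dimensions, the Dini condition on $\mu$ is sufficient for global existence. It is necessary under a doubling condition, and then we also find the sharp lifespan, but it is not necessary in general. All these effects come from a delay: the growth of the solution at time $t$ is driven by its size at time $\sqrt t$.

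\medskip\noindent\textbf{AMS Classification (2020)} 35L71, 35B33, 35B44, 35A01
\end{abstract}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\mathcal Lu:=u_{tt}-\Delta u-\Delta u_t=g(u):=|u|^p\mu(|u|),&x\in\R^n,\ t>0,\\
u(0,x)=\e u_0(x),\quad u_t(0,x)=\e u_1(x),
\end{cases}
\end{equation}
where $n\ge2$, $p>1$, and $\mu$ is a modulus of continuity or $\mu\equiv1$. This is the case $\sigma=\delta=1$ of the equations $u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\delta u_t=g(u)$. Chen and Girardi \cite{CG} found the critical nonlinearity and the sharp lifespan for a large part of that family. They had to leave out the wave equation with non-effective damping, for which even the critical exponent was then unknown. We answer their two questions for \eqref{CP}, and both answers differ from theirs.

\subsection{Notation}
Constants never depend on $\e$. We write $f\lesssim h$ for $f\le Ch$, and $f\approx h$ if also $h\lesssim f$. Further, $\langle x\rangle=(1+|x|^2)^{1/2}$, $p'=p/(p-1)$, and $[s]$ is the integer part of $s$. We set
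\[
N=\frac{n-1}2,\qquad a=N-\frac1p,\qquad A=n+1-2p',\qquad D=n-Np,\qquad B=D-\frac{pa}2 .
\]
These numbers satisfy
\begin{equation}\label{id}
D=pa-(p-1)A,\qquad D-a=(p-1)(a-A),\qquad D-A=p(a-A).
\end{equation}
The Strauss exponent $p_{\rm Str}(n)$ is the positive root of $(n-1)p^2-(n+1)p-2$. Thus $p<p_{\rm Str}(n)$ means $D>a$, while $p<\frac{4n+2}{3n-3}$ means $B>0$. Finally,
\[
\nu(s)=\mu(e^{-s}),\qquad S(\lambda)=\inf\Big\{s>0:\int_0^s\nu\ge\lambda\Big\}\in(0,\infty].
\]

\subsection{Power-type nonlinearity}
Let $\mu\equiv1$. For a long time there was a gap between the blow-up range $p\le1+\frac2{n-1}$ and the global existence results of D'Abbicco and Reissig \cite{DR}, which require $p>1+\frac3{n-1}$. It was closed in 2026. The critical exponent is
\[
p_{\rm c}(n)=\min\Big\{\frac{4n+2}{3n-3},\,p_{\rm Str}(n)\Big\},
\]
that is, $10/3$ for $n=2$, $7/3$ for $n=3$, and $p_{\rm Str}(n)$ for $n\ge4$. The last case is due to Chen \cite{C} and concerns radial data. For $n=2,3$ see the account in \cite[Section 1]{C} and references [4], [5], [8] of that paper. We know of no matching lifespan bounds in the ranges considered below.

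\subsection{Modulus of continuity}
Ebert, Girardi and Reissig \cite{EGR} showed that, for the classical damped wave equation with the critical power, the threshold for global existence is the Dini condition
\begin{equation}\label{Dini}
\int_0^1\frac{\mu(\tau)}\tau\,d\tau=\int_0^\infty\nu(s)\,ds<\infty .
\end{equation}
Chen and Girardi \cite{CG} proved the same for fractional evolution equations. When \eqref{Dini} fails, their lifespan formula says, up to constants and lower order terms, that $\log T_\e\approx S(\e^{1-p})$. This is the blow-up time of the ordinary differential equation $y'=\nu(s)y^p$, $y(0)=\e$, where $s=\log t$.

\subsection{Main purposes}
Our results are explained by the following heuristic. Let $M(R)$ be $\e$ plus the integral of $|u|^p$ up to time $R$. The mass created before time $\rho$ produces, at a later time $R$, a wave of height $M(\rho)(R\rho)^{-N}$ in a shell of thickness $\rho$ about the light cone. The damping smooths out all shells thinner than $\sqrt R$. So the mass created at times of order $R$ should be
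\begin{equation}\label{model}
R^D\sum_{\sqrt R\le\rho\le R,\ \rho\text{ dyadic}}\rho^{-pa}M(\rho)^p ,
\end{equation}
and blow-up should occur when $M(R)$ reaches the scale-invariant size $R^A$. The term $\rho=\sqrt R$ is $R^BM(\sqrt R)^p$. When $B=0$, we are therefore led to the delay equation
\[
y'(s)=\nu(s)\,y(s/2)^p .
\]
Its solutions never blow up, and the lifespan is the time at which $\log y(s)$ overtakes a multiple of $s$. We justify this picture from above and from below.

\subsection{Difficulties and earlier ideas}
Estimates that use only the $L^1$ norm of the source cannot see the delay, since they allow a late source to sit at a point. We estimate the waves emitted by spheres, in a norm that keeps the source away from the axis. This is in the spirit of the radial estimates of Lindblad and Sogge \cite{LS} and of the radial majorants of John \cite{J}.

The closest earlier blow-up argument is that of \cite{C}. It derives a recursion from the scale $R^{1/p}$ to the scale $R$ with an exponential weight of the type used by Yordanov and Zhang \cite{YZ}. Sharp bounds require the scale $\sqrt R$, where the part of the solution outside the light cone is no longer negligible. For $n\le3$ we use the positivity of the fundamental solution, which we learned from \cite[Section 3.2]{C}, where it is credited to reference [4] of that paper. In all dimensions we use a test function that is nearly nonnegative inside the cone and changes sign outside it.

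\section{Main results}
Throughout, $u_0,u_1\in\mathcal C_0^\infty(\R^n)$ are real valued, and radial if $n\ge4$. We put $P=\int u_1\,dx$. The function $\mu$ is nondecreasing, $0<\mu\le1$ on $(0,\infty)$, and $g$ is locally Lipschitz. The lifespan $T_\e$ is the maximal existence time of the unique mild solution that is bounded on compact time intervals. All statements concern sufficiently small $\e>0$.

\subsection{On the critical regularity of the nonlinearity}
We use the doubling condition
\begin{equation}\label{dbl}
\mu(\tau^2)\gtrsim\mu(\tau)\quad(0<\tau\le1),\qquad\text{that is,}\quad\nu(2s)\gtrsim\nu(s).
\end{equation}
It holds for $\mu\equiv1$ and for the iterated logarithms considered in \cite{CG}.

\begin{theorem}\label{T1}
Let $n\in\{2,3\}$ and $p=p_{\rm c}(n)$.
\begin{enumerate}
\item[(a)] If \eqref{Dini} holds, then $T_\e=\infty$.
\item[(b)] If \eqref{Dini} fails, \eqref{dbl} holds and $P>0$, then $T_\e<\infty$.
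\item[(c)] There is a concave modulus of continuity $\mu$, smooth on $(0,\infty)$ and with $g$ convex, for which \eqref{Dini} fails and yet $T_\e=\infty$ for all data and all small $\e$.
\end{enumerate}
\end{theorem}

The modulus in (c) satisfies all the assumptions on $\mu$ in the blow-up theorem of \cite{CG}. So the Dini dichotomy is false for strong damping.

\subsection{On the sharp estimates of the lifespan}
\begin{theorem}\label{T2}
Let $n\in\{2,3\}$, $p=p_{\rm c}(n)$ and $\kappa=\log p/\log(p/2)$. Assume that \eqref{Dini} fails, \eqref{dbl} holds and $P>0$. Then
\[
c\,S(c\,\e^{1-p})^\kappa\le\log T_\e\le C\,S(C\e^{1-p})^\kappa .
\]
The lower bound needs neither \eqref{dbl} nor $P>0$. In particular, for $\mu\equiv1$,
\[
\log T_\e\approx\e^{-(p-1)\log p/\log(p/2)} .
\]
\end{theorem}

For $p<p_{\rm c}(n)$ define
\[
B_0=0,\qquad B_{m+1}=B+\tfrac p2B_m,\qquad k=k(p)=\min\{m:B_m\ge a\}.
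\]
The sequence $B_m$ increases, to $\infty$ if $p\ge2$ and to $2B/(2-p)$ if $p<2$. The latter limit exceeds $a$ because $D>a$. So $k$ is finite, and $B_k\ge a>A$. At $p=p_{\rm c}(n)$ every $B_m$ is less than $a$. Hence $k(p)\to\infty$ as $p\uparrow p_{\rm c}(n)$.

\begin{theorem}\label{T3}
Let $n\ge2$, $\mu\equiv1$, $\max\{1,\frac2{n-1}\}<p<p_{\rm c}(n)$ and $P>0$. Put $T_0=\e^{-p^k/(B_k-A)}$. Then
\[
T_\e\approx T:=\begin{cases}T_0&\text{if }B_k>a,\\[2pt] T_0\,(\log\frac1\e)^{-1/(D-A)}&\text{if }B_k=a.\end{cases}
\]
The lower bound does not need $P>0$.
\end{theorem}

We do not treat non-radial data or the critical power for $n\ge4$, nor fractional damping.

\subsection{Some examples}
\begin{exam}
Let $n=3$ and $\mu\equiv1$. Let $p_2=2.16\ldots$ be the positive root of $3p^3-p^2-10p-4$. Then
\[
T_\e\approx\begin{cases}
\e^{-\frac{2p(p-1)}{1+6p-3p^2}}&\text{if }1<p<2,\\
\e^{-4}/\log\frac1\e&\text{if }p=2,\\
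\e^{-\frac{4p^2(p-1)}{2+5p+4p^2-3p^3}}&\text{if }2<p<p_2 .
\end{cases}
\]
Infinitely many further regimes follow. At $p=7/3$ we have $\log T_\e\approx\e^{-\theta}$ with $\theta=\frac43\cdot\frac{\log(7/3)}{\log(7/6)}=7.328\ldots$ For $n=2$ and $p=10/3$ the exponent is $5.499\ldots$ Both are transcendental, by the Gelfond--Schneider theorem.
\end{exam}

\begin{exam}
Let $n\in\{2,3\}$, $p=p_{\rm c}(n)$, and $\mu(\tau)=(\log\frac1\tau)^{-\gamma}$ near $0$. Then $\log T_\e\approx\e^{-(p-1)\kappa/(1-\gamma)}$ for $0<\gamma<1$, $\log\log T_\e\approx\e^{1-p}$ for $\gamma=1$, and $T_\e=\infty$ for $\gamma>1$.
\end{exam}

\section{Existence results and lower bounds for the lifespan}
In all three theorems $0<a<D$. We fix $b\in(a,D)$ and set
\[
w_R(x)=\max\{1,R/|x|\}^b .
\]
The letter $q$ denotes an exponent so close to $p$ that $q>1$ and $0<\alpha:=N-1/q<b<n-Nq$.

\subsection{Set-up of the proofs}
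Let $K(t,x)$ be the fundamental solution, and $\mathcal DF(t)=\int_0^tK(t-\tau)*F(\tau)\,d\tau$. We write $\xi$ for the modulus of the frequency. Then
\[
\widehat K(t,\xi)=e^{-t\xi^2/2}\,\frac{\sin t\Omega(\xi)}{\Omega(\xi)},\qquad \Omega(\xi)=\xi\sqrt{1-\xi^2/4},
\]
and the Laplace transform of $\widehat K$ in $t$ is $(z^2+(1+z)\xi^2)^{-1}$. Let $G_s$ be the heat kernel and $J_0$ the Bessel function. Comparing Laplace transforms gives
\begin{equation}\label{heat}
K(t,x)=\int_0^te^{2s-t}J_0\big(2\sqrt{s(t-s)}\big)G_s(x)\,ds,\qquad |K(t,x)|\le e^t\int_0^tG_s(x)\,ds .
\end{equation}

For $n=3$ the Laplace transform of $K$ is $e^{-|x|\psi(z)}/(4\pi|x|(1+z))$, with $\psi(z)=z/\sqrt{1+z}$. The derivative $\psi'=\frac12(1+z)^{-1/2}+\frac12(1+z)^{-3/2}$ is completely monotone, hence so is this transform. Bernstein's theorem gives $K\ge0$. Integrating in $x_3$, we get $K\ge0$ also for $n=2$.

Let $h(t,x)$ be $u_0+tu_1$ times a smooth function of $t$ that equals $1$ near $0$ and vanishes for $t\ge1$. Put $f=\mathcal Lh$. Then \eqref{CP} reads
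\begin{equation}\label{mild}
u=\e h+\mathcal D(g(u)-\e f),\qquad\text{and}\qquad\iint f\,dx\,dt=-P .
\end{equation}
By \eqref{heat}, the contraction principle and Gronwall's lemma, there is a unique maximal solution. It satisfies $|u|\lesssim\langle x\rangle^{-n-1}$ on compact subintervals of $[0,T_\e)$, and it is unbounded if $T_\e<\infty$.

Write $\phi^*(t,x)=\sup_{|y|=|x|}|\phi(t,y)|$ and $U=u^*$. Let $v_\rho(t)$ be the convolution of $K(t)$ with the uniform probability measure on the sphere $|y|=\rho$. For radial $F\ge0$ put
\[
\overline{\mathcal D}F(t,x)=\int_0^t\!\int|v_{|y|}(t-\tau,x)|\,F(\tau,y)\,dy\,d\tau .
\]
Using $K\ge0$ if $n\le3$, and radial symmetry if $n\ge4$, we obtain
\begin{equation}\label{maj}
U\le\e h^*+\overline{\mathcal D}\big(g(U)+\e f^*\big).
\end{equation}
By the next lemma, it is enough to bound a weighted $L^p$ norm of $U$.

\begin{lemma}\label{cont}
If $T_\e<\infty$, then $\int_0^{T_\e}\!\int U^pw_1\,dx\,dt=\infty$.
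\end{lemma}
\begin{proof}
Let $\Gamma=\int_0^{T_\e}G_s\,ds$. We claim that $\|\Gamma*V^{p-1}\|_\infty\lesssim\|V\|_{L^p(w_1)}^{p-1}$ for radial $V\ge0$. For $n=2$ this holds because $\Gamma\in L^p$.

For $n\ge3$, replace $\Gamma(x-y)$ by its mean $\bar\Gamma(x,y)$ over rotations of $y$. Then $\int\bar\Gamma\,dy\lesssim1$, and $\bar\Gamma\lesssim|y|^{2-n}$ by Newton's theorem. So $\int\bar\Gamma^pw_1^{1-p}dy$ is bounded uniformly in $x$ if $(n-2-b)(p-1)<2$. This is true, since $n-2-b<N$ and since $D>a$ means $N(p-1)<1+1/p$. H\"older's inequality proves the claim.

Now \eqref{heat} and \eqref{mild} give
\[
\|U(t)\|_\infty\le C+C\int_0^t\|U(s)\|_{L^p(w_1)}^{p-1}\|U(s)\|_\infty\,ds .
\]
If the integral in the statement were finite, $U$ would be bounded by Gronwall's lemma.
\end{proof}

\subsection{Waves emitted by spheres}
\begin{lemma}\label{sph}
Let $R\ge2$ be dyadic, $\rho>0$ and $1\le d\le R$. With norms taken in $L^q(w_R\,dx\,dt)$,
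\begin{align}
\|v_\rho1_{\{t\le R\}}\|&\lesssim R^{\frac nq-N}\min\{\rho,R\}^{-\alpha},\label{s1}\\
\|v_\rho1_{\{R/4\le t\le R\}}\|&\lesssim R^{\frac nq-N}R^{-\alpha/2}\min\{\rho,1\}^{-\alpha},\label{s2}\\
\|v_\rho1_{\{t\le R,\ |x|>t+d\}}\|&\lesssim R^{\frac nq-N}d^{-\alpha}.\label{s3}
\end{align}
\end{lemma}
\begin{proof}
Let $\Theta(z)$ be the mean of $e^{iz\vartheta_1}$ over the unit sphere. For $z\ge0$ one has $\Theta(z)=\sum_\pm e^{\pm iz}\Theta_\pm(z)$ with $|\Theta_\pm^{(l)}(z)|\lesssim\langle z\rangle^{-N-l}$; see \cite[Section 1.2]{S}. With $r=|x|$,
\[
v_\rho(t,x)=c_n\int_0^\infty\widehat K(t,\xi)\Theta(r\xi)\Theta(\rho\xi)\,\xi^{n-1}d\xi .
\]
Split this integral smoothly into a piece $\xi\lesssim1/R$ and dyadic pieces $v^\lambda$ with $\xi\in[\lambda/2,2\lambda]$, $\lambda\ge1/R$.

For $t\le R$, the first piece is $O(R^{1-n})$ in $L^\infty_x$ and $O(R)$ in $L^1_x$. Its norm is therefore $O(R^{n/q-N-\alpha})$, which is acceptable in all three estimates.

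For $\lambda\le1/2$ we have $\widehat K=\sum_\pm e^{\pm it\xi}m_\pm$ with $|\partial_\xi^lm_\pm|\lesssim\lambda^{-1-l}e^{-ct\lambda^2}$, because $\Omega(\xi)-\xi=O(\xi^3)$. For $\lambda\ge1$ we have $|\partial_\xi^l\widehat K|\lesssim\lambda^{-2-l}e^{-ct}$. Indeed, $\widehat K$ is smooth, the characteristic roots have negative real part, and for large $\xi$ they are symbols asymptotic to $-1$ and $-\xi^2$. Integration by parts gives, for every $L$,
\[
|v^\lambda|\lesssim\frac{\lambda^N}{r^N\langle\lambda\rho\rangle^N}\,\Sigma,\qquad
\Sigma=\begin{cases}e^{-ct\lambda^2}\sum_{\pm,\pm}\langle\lambda(t\pm r\pm\rho)\rangle^{-L},&\lambda\le1/2,\\[2pt]
\lambda^{-1}e^{-ct}\sum_\pm\langle\lambda(r\pm\rho)\rangle^{-L},&\lambda\ge1.\end{cases}
\]

On $r\le R$ we use $\int\Sigma^q\,dt\lesssim\lambda^{-1}$ and $\int_0^Rr^{n-1-Nq}(R/r)^b\,dr\approx R^{n-Nq}$. On $r\ge R$ we use $r^{n-1-Nq}\le R^{n-1-Nq}(r/R)^N$. There $r/R$ is at most $C(1+\rho/R)$ times any of the brackets in $\Sigma$, since $\lambda\ge1/R$. Integration in $r$ and then in $t$ gives
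\[
\int_0^R\!\int_R^\infty r^{n-1-Nq}\,\Sigma^q\,dr\,dt\lesssim\lambda^{-1}R^{n-Nq}(1+\rho/R)^N .
\]
Altogether,
\[
\|v^\lambda1_{\{t\le R\}}\|\lesssim R^{\frac nq-N}\lambda^\alpha\langle\lambda\min\{\rho,R\}\rangle^{-N}.
\]
Since $0<\alpha<N$, summation in $\lambda$ gives \eqref{s1}. For $t\ge R/4$ we gain the factor $e^{-cR\min\{\lambda^2,1\}}$, which gives \eqref{s2}.

If $\rho\ge d/2$, then \eqref{s3} follows from \eqref{s1}. If $\rho<d/2$ and $r>t+d$, every bracket in $\Sigma$ is $\gtrsim\langle\lambda d\rangle$. We then gain the factor $\langle\lambda d\rangle^{-N}$, and \eqref{s3} follows.
\end{proof}

We also need a summation rule. Let $1/r_\pm=1/r\pm\theta\in(0,1)$, $\theta>0$ and $V>0$. On any measure space,
\begin{equation}\label{sum}
\|\phi_i\|_{r_\pm}\le c_i(2^iV)^{\pm\theta}\ \text{ for all }i\quad\Longrightarrow\quad\Big\|\sum_i\phi_i\Big\|_r\lesssim\Big(\sum_ic_i^r\Big)^{1/r}.
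\end{equation}
This is the $J$-method description of $(L^{r_+},L^{r_-})_{1/2,r}=L^r$; see \cite[Chapters 3 and 5]{BL}.

Fix $t_1<T_\e$. Let $I_0=[0,2)\cap[0,t_1]$ and $I_j=[2^j,2^{j+1})\cap[0,t_1]$ for $j\ge1$. We consider only those $j$ for which $I_j$ is not empty, and put
\[
x_j=\int_{I_j}\!\int g(U)\,w_{2^j}\,dx\,dt,\qquad y_j=\e+\sum_{i\le j}x_i .
\]
These numbers depend continuously on $t_1$. The next result is the upper half of \eqref{model}.

\begin{prop}\label{rec}
We have
\begin{align}
\Big(\int_{I_j}\!\int U^qw_{2^j}\Big)^{1/q}&\lesssim2^{j(\frac nq-N)}\sum_{i=[j/2]}^j2^{-i\alpha}y_i,\label{r1}\\
\int_{I_j}\!\int U^pw_{2^j}&\lesssim2^{jD}\sum_{i=[j/2]}^j2^{-ipa}y_i^p.\label{r2}
\end{align}
\end{prop}
\begin{proof}
The term $\e h^*$ in \eqref{maj} occurs only for $j=0$ and is harmless. Split the source according to the intervals $I_i$. Let $\phi_i$ be the contribution of $I_i$ for $[j/2]<i\le j$, and let $\phi_{[j/2]}$ collect all earlier intervals. Apply Minkowski's inequality and Lemma \ref{sph} with $R=2^{j+1}$.

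For $i>[j/2]$ use \eqref{s1} and $\min\{|y|,R\}^{-\alpha}\le2^{-i\alpha}w_{2^i}(y)$. For the earlier intervals and $j\ge4$ the elapsed time is at least $R/4$, so \eqref{s2} applies; for $j\le3$ use \eqref{s1}. In each case, the norm in $L^q(I_j\times\R^n;w_{2^j})$ satisfies
\[
\|\phi_i\|_q\lesssim R^{\frac nq-N}2^{-i\alpha}y_i=R^{\frac np-N}2^{-ia}y_i\,(2^iR^n)^{\frac1q-\frac1p}.
\]
The triangle inequality gives \eqref{r1}, and \eqref{sum} gives \eqref{r2}.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{T3}}
Put $M_m(R)=\e^{p^m}R^{B_m}$ for $0\le m\le k$. If $B_k>a$, let $\ell=k$. If $B_k=a$, let $\ell=k+1$ and $M_{k+1}(R)=\e^{p^{k+1}}R^D\log2R$. In both cases $R^{-A}M_\ell(R)$ is increasing, and it is uniformly small for $R\le cT$ if $c$ is small.

Insert $M_m(2^i)$ for $y_i$ on the right of \eqref{r2}, and write $R=2^j$.
\begin{itemize}
\item If $m<k$, then $B_m<a$. The first term of the sum dominates, and the result is $\lesssim M_{m+1}(R)$.
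\item If $m=k<\ell$, all terms are equal, and the result is $\lesssim M_{k+1}(R)$.
\item If $m=\ell$, the last term dominates. By \eqref{id} the result is $\lesssim(R^{-A}M_\ell(R))^{p-1}M_\ell(R)$.
\end{itemize}
Suppose that $x_i\le2\sum_{m=1}^\ell C_mM_m(2^i)$ for all $i$, and put $C_0=1$. Since $B_m>0$ for $m\ge1$, we get $y_i\lesssim\sum_{m=0}^\ell C_mM_m(2^i)$. Hence
\[
x_j\le C'\sum_{m=1}^\ell C_{m-1}^pM_m(R)+C'C_\ell^p\big(R^{-A}M_\ell(R)\big)^{p-1}M_\ell(R),
\]
with $C'$ independent of the $C_m$. Choose $C_m=2C'C_{m-1}^p$, and then $c$ small. For $t_1\le cT$ we obtain $x_j\le\sum_{m=1}^\ell C_mM_m(R)$, which improves the assumption. By continuity in $t_1$, this bound holds for all $t_1<\min\{T_\e,cT\}$. Lemma \ref{cont} gives $T_\e>cT$. We also record that
\begin{equation}\label{up}
\e+\int_0^R\!\int U^p\,dx\,dt\lesssim\sum_{m=0}^\ell M_m(R)\qquad(1\le R\le cT).
\end{equation}

\subsection{Proofs of Theorem \ref{T1}(a), (c) and of the lower bound in Theorem \ref{T2}}
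Here $n\in\{2,3\}$, $B=0$ and $p>2$. Put $\beta=\log_2p>1$, so that $\kappa=\beta/(\beta-1)$.

\begin{prop}\label{comp}
There are $\eta\in(0,\frac1{2p})$, depending only on $n$, and $c_0>0$ with the following property. Let $s_*\in(0,\infty]$, and let $\Lambda$ be Lipschitz on $[0,s_*)$ with $\Lambda(0)=0$ and
\begin{equation}\label{super}
\e^{p-1}\nu(s)\,e^{p\Lambda(s/2)-\Lambda(s)}\le c_0\Lambda'(s)\le c_0\eta\qquad\text{a.e.}
\end{equation}
Then $\log T_\e\ge s_*$.
\end{prop}
\begin{proof}
Let $t_1<\min\{T_\e,e^{s_*}\}$, and suppose that $y_i\le4\e e^{\Lambda(i/3)}$ for all $i$. Fix $q>p$. If $\eta$ is small compared with $a$, the sums in \eqref{r1} for the exponents $p$ and $q$ are dominated by the bounds for their first terms. Since $B=0$, we obtain
\[
\int_{I_j}\!\int U^pw_{2^j}\lesssim\e^pe^{p\Lambda(j/6)},\qquad
\int_{I_j}\!\int U^qw_{2^j}\lesssim2^{-\frac{3N}2(q-p)j}\e^qe^{q\Lambda(j/6)} .
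\]
Moreover $g(U)\le\nu(j/3)U^p+e^{(q-p)j/3}U^q$, and $\frac{3N}2\log2>\frac12$. Therefore
\[
x_j\lesssim\e^p\nu(j/3)e^{p\Lambda(j/6)}+\e^qe^{-(q-p-q\eta)j/6}.
\]
The last term is summable for small $\eta$. Since $\nu$ is nonincreasing, \eqref{super} gives
\[
y_j\le\e+C\e^p+C\e^p\int_0^{j/3}\nu(s)e^{p\Lambda(s/2)}ds\le2\e+Cc_0\,\e e^{\Lambda(j/3)}\le3\e e^{\Lambda(j/3)}
\]
for small $c_0$. We conclude by continuity in $t_1$ and Lemma \ref{cont}.
\end{proof}

Let $c_1=c_0e^{-p}$ and $S=S(c_1\e^{1-p})$. Take
\[
\Lambda(s)=c_1^{-1}\e^{p-1}\int_0^{\min\{s,S\}}\nu+(s/S)^\beta .
\]
The first term is at most $1$, and $p2^{-\beta}=1$. Hence $p\Lambda(s/2)-\Lambda(s)\le p$. Also $\Lambda'\ge c_1^{-1}\e^{p-1}\nu$; for $s>S$ this follows from $S\nu(s)\le\int_0^S\nu$. So the first inequality in \eqref{super} holds. The second holds for $s\le cS^\kappa$. This proves the lower bound in Theorem \ref{T2}. Under \eqref{Dini} we have $S=\infty$ for small $\e$, and Theorem \ref{T1}(a) follows.

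\medskip
We turn to Theorem \ref{T1}(c). Let $\lambda(\sigma)=\min\{\sigma,1\}+\sigma^\beta$, and define successively
\[
E_l=2\exp\Big(3p+p\sum_{1\le m<l}\lambda(2E_m)\Big),\qquad l\ge1 .
\]
Put $S_0=1$. Choose $S_l\ge2^lE_lS_{l-1}$ so large that $\Lambda_l(s)=\lambda(E_l\min\{s/S_l,2\})$ satisfies $\Lambda_l'\le2^{-l-1}\eta$. Define
\[
\mu(\tau)=\sum_{l\ge1}\frac1{S_l}\,\frac\tau{\tau+e^{-S_l}},\qquad \Lambda(s)=2\eta(1-e^{-s/4})+\sum_{l\ge1}\Lambda_l(s).
\]
This $\mu$ is a concave modulus of continuity, smooth on $(0,\infty)$, with $\mu\le1$ and $\tau\mu'\le\mu$. The function $g$ is convex, since $\tau^{p-1}$ and $\tau^2/(\tau+e^{-S_l})$ are nonnegative, increasing and convex. Each term of $\mu$ contributes at least $1/2$ to $\int\nu$, so \eqref{Dini} fails.

Clearly $\Lambda'\le\eta$. Given $s>0$, let $l\ge1$ be the least index with $s\le2S_l$. Then $\nu(s)\le2/S_l+e^{-s/2}$. For $m\ge l$ we have $p\Lambda_m(s/2)-\Lambda_m(s)\le p\min\{E_mS_l/S_m,1\}$. Hence
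\[
e^{p\Lambda(s/2)-\Lambda(s)}\le E_l/2 .
\]
The left side is also at most $e^{p\eta s/2}\le e^{s/4}$. Therefore, almost everywhere,
\[
\nu(s)e^{p\Lambda(s/2)-\Lambda(s)}\le E_l/S_l+e^{-s/4}\le(1+2/\eta)\Lambda'(s).
\]
Thus \eqref{super} holds on $[0,\infty)$ for small $\e$, and $T_\e=\infty$.

\section{Blow-up and upper bounds for the lifespan}
From now on $P>0$ and $F=g(u)\ge0$.

\subsection{Strategy of the proofs}
We compare an a priori upper bound for
\[
M(R)=\e+\int_0^R\!\int F\,\langle x/R\rangle^{-n-1}dx\,dt
\]
with lower bounds of the form \eqref{model}. Let $\mathcal L^*=\partial_t^2-\Delta+\Delta\partial_t$. Let $\zeta$ be smooth, bounded with all its derivatives, and zero for $t\ge t_1$, where $t_1<T_\e$. By \eqref{mild},
\begin{equation}\label{weak}
\iint(F-\e f)\zeta=\iint(u-\e h)\mathcal L^*\zeta .
\end{equation}
Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

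\begin{lemma}\label{apr}
There is $\bar R$ such that, for $\bar R\le R<T_\e/2$, we have $M(R)\lesssim R^{n+1}$. If $\mu\equiv1$, then $M(R)\lesssim R^A$.
\end{lemma}
\begin{proof}
This is the usual test function argument \cite{Z}. Take $\zeta=\chi(t/R)^m\langle x/R\rangle^{-n-1}$ with an integer $m\ge2p'$. Then $|\mathcal L^*\zeta|\lesssim R^{-2}\chi(t/R)^{m-2}\langle x/R\rangle^{-n-1}$. As $R\to\infty$, $-\iint f\zeta\to P$ and $\iint h\mathcal L^*\zeta\to0$. By \eqref{weak} and Young's inequality, for every $\theta>0$,
\[
\frac{\e P}2+\iint F\zeta\le\theta\iint|u|^p\zeta+C_\theta R^{n+1-2p'} .
\]
This settles the case $\mu\equiv1$. In general, use $|u|^p\le1+F/\mu(1)$.
\end{proof}

\subsection{Proofs of Theorem \ref{T1}(b) and of the upper bound in Theorem \ref{T2}}
Let $n\in\{2,3\}$, and put $M_*(R)=\e+\int_0^R\int_{|x|\le2R}F$. Note that $M_*\lesssim M$.

\begin{lemma}\label{pos}
For all $t<T_\e$ larger than a fixed constant,
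\[
\int_{|x|\le2t}|u(t,x)|^p\,dx\gtrsim t^{B-1}M_*(\sqrt t)^p .
\]
\end{lemma}
\begin{proof}
Let $\rho=\sqrt t$ and $G=F1_{\{\tau\le\rho,\,|y|\le2\rho\}}-\e f$. Since $K\ge0$, we have $u(t)\ge\mathcal DG(t)$. Let $\Phi(x)\approx\langle x\rangle^{-N}e^{|x|}$ be the mean of $e^{x\cdot\vartheta}$ over the unit sphere. By \eqref{heat} and analytic continuation,
\[
K(t)*\Phi(\lambda\,\cdot)=E(t,\lambda)\Phi(\lambda\,\cdot),\qquad E(t,\lambda)=e^{t\lambda^2/2}\,\frac{\sinh\big(t\lambda\sqrt{1+\lambda^2/4}\big)}{\lambda\sqrt{1+\lambda^2/4}} .
\]
Let $\lambda\in\{1/\rho,2/\rho\}$. On the support of $G$ we have $E(t-\tau,\lambda)\Phi(\lambda y)\approx\rho e^{\lambda t}$. On the support of $f$ this product is $E(t,\lambda)(1+O(1/\rho))$. Since $\iint f=-P<0$, it follows that
\[
\int\mathcal DG(t)\,\Phi(x/\rho)\,dx\gtrsim\rho e^\rho M_*(\rho),\qquad
\int(\mathcal D|G|)(t)\,\Phi(2x/\rho)\,dx\lesssim\rho e^{2\rho}M_*(\rho).
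\]
For $|x|>t+Q\rho$ we have $\Phi(x/\rho)\lesssim e^{-\rho-Q}\Phi(2x/\rho)$. So, for a large constant $Q$,
\[
\int_{|x|\le t+Q\rho}u(t,x)\Phi(x/\rho)\,dx\gtrsim\rho e^\rho M_*(\rho).
\]
On this ball the $L^{p'}$ norm of $\Phi(x/\rho)$ is $\lesssim e^\rho\rho^{-N}(t^{n-1}\rho)^{1/p'}$. H\"older's inequality finishes the proof.
\end{proof}

Now let $B=0$ and assume \eqref{dbl}. We have $F\ge\mu(t^{-n-2})(|u|^p-t^{-(n+2)p})$. For $t\ge1/\e$, the integral of $t^{-(n+2)p}$ over $|x|\le2t$ is $o(\e^p/t)$. Thus $y(s)=M_*(e^s)$ satisfies
\begin{equation}\label{delay}
y(s'')-y(s')\ge c\int_{s'}^{s''}\nu(s)\,y(s/2)^p\,ds,\qquad\log\tfrac1\e\le s'<s''<\log T_\e .
\end{equation}
Let $Z$ be a large constant, fixed below. Let $S=S(C_1\e^{1-p})$, with $C_1$ large depending on $Z$. This number is finite because \eqref{Dini} fails, and $S\ge C_1\e^{1-p}$. Since $\kappa>1$, we may assume $\log T_\e>4S$.

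\emph{Step 1: there is $s_0\in[\log\frac1\e,S]$ with $s_0\nu(s_0)y(s_0)^{p-1}>Z$.}
Let $\sigma_l=2^l\log\frac1\e$ and $\theta_l=\sigma_l\nu(\sigma_l)$. Suppose that $\theta_ly(\sigma_l)^{p-1}\le Z$ whenever $\sigma_l\le S$. For such $l$, \eqref{delay} and \eqref{dbl} give $y(\sigma_{l+2})\ge y(\sigma_l)\big(1+c\,\theta_ly(\sigma_l)^{p-1}\big)$. Hence
\[
y(\sigma_l)^{1-p}-y(\sigma_{l+2})^{1-p}\ge c_Z\theta_l .
\]
Summing, we find
\[
\int_0^S\nu\le\log\tfrac1\e+\sum_{\sigma_l\le S}\theta_l\le\log\tfrac1\e+\frac2{c_Z}\,\e^{1-p}.
\]
This is false for large $C_1$.

\emph{Step 2: growth after time $s_0$.}
We use a slicing argument, as in \cite{AKT}. Let $s_{m+1}=2s_m+s_0$, so that $s_m\le2^{m+1}s_0$. Put $z_m=(s_0\nu(s_0))^{1/(p-1)}y(s_m)$. By \eqref{delay} on $[2s_m,s_{m+1}]$ and \eqref{dbl},
\[
z_{m+1}\ge C^{-m-1}z_m^p .
\]
Hence $\log z_m\ge p^m(\log z_0-C')$, with $C'$ independent of $Z$. We fix $Z$ so large that this gives $\log z_m\ge p^m$.

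If $s_m<\log T_\e-1$, Lemma \ref{apr} gives $\log z_m\lesssim2^ms_0$. Thus $2^{m(\beta-1)}\lesssim S$ for all such $m$. Therefore $\log T_\e\lesssim S^{1+1/(\beta-1)}=S^\kappa$, as claimed.

\subsection{A test function for all dimensions}
Let $L=8n$, and consider
\[
H(s)=\int_0^\infty\cos((s+\bar s)\xi)\,\xi^Le^{-\xi^2}d\xi=\frac{\sqrt\pi}2\,\partial_s^Le^{-(s+\bar s)^2/4}.
\]
Fix $\bar s$ so large that $H>0$ on $[-1,\infty)$. Let $\varphi(t,x)$ be the mean of $H(t-x\cdot\vartheta)$ over the unit sphere. Then $\varphi>0$ for $|x|\le t+1$. For $\rho\ge1$ define
\[
\varphi_\rho(t,x)=\operatorname{Re}\int_0^\infty e^{t(\xi^2/2+i\Omega(\xi))+i\bar s\rho\xi}\,(\rho\xi)^Le^{-\rho^2\xi^2}\chi(2\xi)\,\Theta(|x|\xi)\,\rho\,d\xi .
\]

\begin{lemma}\label{test}
We have $\mathcal L^*\varphi_\rho=0$. For $0\le t\le\rho^2$,
\begin{equation}\label{t1}
|\varphi_\rho|+\rho|\partial_t\varphi_\rho|+\rho^2|\Delta\varphi_\rho|\lesssim\Big\langle\frac{t+|x|}\rho\Big\rangle^{-N}\Big\langle\frac{t-|x|}\rho\Big\rangle^{-4n}.
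\end{equation}
If $Q\le\rho$ and $0\le t\le Q\rho$, then $|\varphi_\rho(t,x)-\varphi(t/\rho,x/\rho)|\le C_Q/\rho$.
\end{lemma}
\begin{proof}
The number $z=\xi^2/2+i\Omega(\xi)$ solves $z^2+\xi^2-\xi^2z=0$, which gives the equation.

For $t\le\rho^2$, the Gaussian absorbs $e^{t\xi^2/2}$. As in Lemma \ref{sph}, the dyadic piece $\xi\approx\lambda$ is bounded by a constant times
\[
(\rho\lambda)^{L+1}e^{-c\rho^2\lambda^2}\langle\lambda|x|\rangle^{-N}\langle\lambda(t-|x|)\rangle^{-L}.
\]
The operators $\partial_t$ and $\Delta$ cost factors $\lambda$ and $\lambda^2$. Now use $\langle\lambda(t+|x|)\rangle\lesssim\langle\lambda|x|\rangle\langle\lambda(t-|x|)\rangle$ and $\langle\lambda s\rangle^{-1}\le\max\{1,(\rho\lambda)^{-1}\}\langle s/\rho\rangle^{-1}$. Summation in $\lambda$ gives \eqref{t1}.

For the last claim, rescale $\xi$ by $\rho$ and use $\xi^2/2+i\Omega(\xi)=i\xi+O(\xi^2)$.
\end{proof}

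\subsection{Proof of the upper bound in Theorem \ref{T3}}
Let $\MM(R)=\max_{0\le m\le k}M_m(R)$ and $R_m=\e^{-2^m(p-1)/B}$ for $m\ge-1$. For $m<k$ we have $M_{m+1}/M_m=(\e^{p-1}R^{B/2^m})^{p^m}$. Hence
\[
\MM=M_m\quad\text{on }[R_{m-1},R_m],\qquad0\le m\le k.
\]
By \eqref{id},
\[
R_m^{-A}M_m(R_m)=R_m^{p(B_m-a)/(2(p-1))}.
\]
Since $M_k(T_0)=T_0^A$, it follows that $R_{k-1}<T_0\le R_k$, with equality exactly when $B_k=a$.

The function $\log(R^{-A}\MM(R))$ is convex in $\log R$. It equals $\log\e$ at $R=1$ and $0$ at $R=T_0$. Therefore
\begin{equation}\label{small}
\MM(R)\le R^A\quad(1\le R\le T_0),\qquad\MM(R)\le\e^{1/4}R^A\quad(1\le R\le T_0^{3/4}).
\end{equation}

Let $C_*$ be a large constant, and suppose that $T_\e>2C_*T$ for arbitrarily small $\e$. Below, the smallness of $\e$ may depend on $C_*$. For $\rho\le R$, define on $[R/2,R]\times\R^n$
\[
d\pi_R=\langle x/R\rangle^{-n-1}dx\,dt,\qquad V_\rho=(R^n\rho)^{-1/p'}\big\langle(t-|x|)/\rho\big\rangle^{-2n}.
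\]
Then $\|V_\rho\|_{L^r(\pi_R)}\lesssim(R^n\rho)^{1/r-1/p'}$ for every $r\ge1$.

\begin{lemma}\label{rad}
Fix $\gamma,K_1>0$. Let $R_{-1}\le\rho\le T_0^{3/4}$ and $R=\min\{\rho^2,C_*T\}$. Assume that $M(\rho)\ge\gamma\MM(\rho)$ and
\begin{equation}\label{slope}
\MM(\tau)\le K_1\MM(\rho)(\tau/\rho)^a\qquad(\rho\le\tau\le R).
\end{equation}
Then, for small $\e$,
\[
\int|u|V_\rho\,d\pi_R\ge c\gamma\,R^{\frac np-N}\rho^{-a}\MM(\rho),
\]
where $c$ does not depend on $C_*$ or $K_1$.
\end{lemma}
\begin{proof}
Both $\rho$ and $R/\rho$ tend to infinity as $\e\to0$. We use \eqref{weak} with $\zeta=\chi(2t/R)\varphi_\rho$. The function $\mathcal L^*\zeta$ is supported in $R/2\le t\le R$. By \eqref{t1}, the right side of \eqref{weak} is at most
\[
CR^{-1-N}\rho^{N-1}(R^n\rho)^{1/p'}\int|u|V_\rho\,d\pi_R=CR^{N-\frac np}\rho^a\int|u|V_\rho\,d\pi_R .
\]
It remains to show that the left side is at least $c\gamma\MM(\rho)$. Let $Q$ be a large constant.

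\emph{Late times.} By \eqref{up}, $M(\tau)\lesssim\MM(\tau)$ for $1\le\tau\le T_0^{7/8}$. Indeed, if $B_k=a$, the extra term there is $M_k(\tau)(\tau/T_0)^{D-a}\log2\tau$. For $T_0^{7/8}\le\tau\le C_*T$ we have $M(\tau)\lesssim\MM(\tau)\log\frac1\e$. This follows from \eqref{up} when $\tau\le cT$, and from Lemma \ref{apr} otherwise. In this second range $\tau/\rho\ge T_0^{1/8}$. So \eqref{slope} yields
\[
M(\tau)\le K_2\MM(\rho)(\tau/\rho)^{N-\frac1{2p}}\qquad(\rho\le\tau\le R),
\]
where $K_2$ depends on $C_*$ and $K_1$. By \eqref{t1}, $\int_{\tau/2}^\tau\int F|\zeta|\lesssim(\rho/\tau)^NM(\tau)$. A dyadic sum gives
\[
\int_{Q\rho}^R\!\int F|\zeta|\le CK_2Q^{-\frac1{2p}}\MM(\rho).
\]

\emph{Early times, outside the cone.} By \eqref{up}, the source in \eqref{maj} has mass at most $C_Q\MM(\rho)$ on $[0,Q\rho]$. We apply \eqref{s3} with $q=p$ and $d=\rho$, and then \eqref{id} and \eqref{small}. This gives
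\[
\int_0^{Q\rho}\!\!\int_{|x|>t+\rho}F\le C_Q\rho^{D-pa}\MM(\rho)^p=C_Q\big(\rho^{-A}\MM(\rho)\big)^{p-1}\MM(\rho)=o(\MM(\rho)).
\]
Recall also that $|\zeta|\lesssim1$.

\emph{Early times, inside the cone.} On $\{t\le Q\rho,\ |x|\le t+\rho\}$ we may replace $\zeta$ by $\varphi(t/\rho,x/\rho)$. By Lemma \ref{test}, the error is at most $C_Q\rho^{-1}\MM(\rho)$. The new function is positive on this set, and it is bounded below by a constant $c>0$ where $t\le\rho$. Moreover, $-\iint f\zeta\to P\varphi(0,0)>0$.

Altogether,
\[
\iint(F-\e f)\zeta\ge cM(\rho)-\big(CK_2Q^{-\frac1{2p}}+o(1)\big)\MM(\rho).
\]
Choose $Q$ large and then $\e$ small.
\end{proof}

We now prove by induction on $m=0,\dots,k$ that
\begin{equation}\label{ind}
M(R)\ge\gamma_m\MM(R)\qquad\text{for }R_{m-1}\le R\le\min\{R_m,C_*T\},
\end{equation}
with $\gamma_m>0$ independent of $C_*$. For $m=0$ this is just $M\ge\e$.

Let $m\ge1$ and $\rho=\sqrt R$. Then $\rho$ lies in the range of the case $m-1$, and $\MM(R)=R^B\MM(\rho)^p$. By \eqref{small}, $\MM(R)\le C(C_*)R^A$. Hence, by \eqref{id},
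\[
\frac{\MM(R)}{\MM(\rho)}=\MM(R)^{1/p'}R^{B/p}\le K_1R^{\frac A{p'}+\frac Bp}=K_1\rho^a ,
\]
where $K_1\ge1$ depends on $C_*$. Since $\log\MM$ is convex in $\log\tau$, condition \eqref{slope} follows. Lemma \ref{rad} and H\"older's inequality give
\[
M(R)\gtrsim\gamma_{m-1}^pR^D\rho^{-pa}\MM(\rho)^p=\gamma_{m-1}^p\MM(R).
\]
This proves \eqref{ind}.

\emph{The case $B_k>a$.} For small $\e$, the number $R=C_*T_0$ lies in $[R_{k-1},R_k]$. By \eqref{ind}, $M(R)\ge\gamma_kC_*^{B_k-A}R^A$. This contradicts Lemma \ref{apr} if $C_*$ is large.

\emph{The case $B_k=a$.} Take $R=C_*T$, which is less than $T_0$ for small $\e$. On $[T_0^{1/2},T_0]=[R_{k-1},R_k]$ we have $\MM(\tau)=\e^{p^k}\tau^a$. So, by \eqref{ind}, Lemma \ref{rad} applies with this $R$ to each of the $J\approx\log\frac1\e$ dyadic numbers $\rho\in[T_0^{1/2},T_0^{3/4}]$. It gives
\[
\int|u|\sum_\rho V_\rho\,d\pi_R\gtrsim J\,\e^{p^k}R^{\frac np-N}.
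\]
By \eqref{sum}, $\|\sum_\rho V_\rho\|_{L^{p'}(\pi_R)}\lesssim J^{1/p'}$. Since $T_0^{D-A}=\e^{-p^{k+1}}$ by \eqref{id}, H\"older's inequality yields
\[
M(R)\gtrsim J\,\e^{p^{k+1}}R^D\approx C_*^{D-A}R^A ,
\]
with constants independent of $C_*$. This again contradicts Lemma \ref{apr} if $C_*$ is large.

In both cases $T_\e\le2C_*T$ for all small $\e$. The proof of Theorem \ref{T3} is complete.

\begin{thebibliography}{99}
\bibitem{AKT} R. Agemi, Y. Kurokawa, H. Takamura, Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions, J. Differential Equations 167 (2000), 87--133.
\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem{C} W. Chen, The Strauss exponent for strongly damped waves: the radial case, arXiv:2612.12667 (2026).
\bibitem{CG} W. Chen, G. Girardi, Sharp lifespan estimates for semilinear fractional evolution equations with critical nonlinearity, arXiv preprint, December 2024.
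\bibitem{DR} M. D'Abbicco, M. Reissig, Semilinear structural damped waves, Math. Methods Appl. Sci. 37 (2014), 1570--1592.
\bibitem{EGR} M. R. Ebert, G. Girardi, M. Reissig, Critical regularity of nonlinearities in semilinear classical damped wave equations, Math. Ann. 378 (2020), 1311--1326.
\bibitem{J} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979), 235--268.
\bibitem{LS} H. Lindblad, C. D. Sogge, Long-time existence for small amplitude semilinear wave equations, Amer. J. Math. 118 (1996), 1047--1135.
\bibitem{S} C. D. Sogge, \emph{Fourier Integrals in Classical Analysis}, Cambridge University Press, 1993.
\bibitem{YZ} B. T. Yordanov, Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. 231 (2006), 361--374.
\bibitem{Z} Q. S. Zhang, A blow-up result for a nonlinear wave equation with damping: the critical case, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 109--114.
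\end{thebibliography}

\end{document}
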